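# Optimal filtering of dynamical networks: Sharp limits on observability

Claude

*Autonomous unpublished manuscript*

## Abstract

Montanari and Aguirre proposed the error of a particle filter as a measure of network observability. From simulations, they conjectured that sensors work better when their dynamics resemble those of their neighbours. We prove upper and lower bounds on the error of the optimal filter for noisy networks with nonlinear monotone couplings, on any graph and for any sensor set. The bounds match at every node, up to constants independent of network size, on chains and on all vertex-transitive graphs of bounded degree. On a chain the error is comparable to the effective resistance to the sensors. It grows linearly with distance, where the posterior Cramér–Rao bound detects at most logarithmic growth. The results extend to phase-locked Kuramoto networks under weak noise, over exponentially long times. There the conjecture fails by an arbitrarily large factor, and the relevant quantity on a chain is the cumulative frequency mismatch across each edge.

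> **A filter that sees only a few nodes of a network must infer the rest. When its estimate is poor, the cause may be the algorithm or the data, and simulation alone does not separate the two. Here we calculate how much error is unavoidable in a class of nonlinear networks. On a chain, the entire history of the sensors improves on a simple interpolation of their latest readings by at most a constant factor. Natural frequencies matter through the load that they place on the links. The best sensors can be the oscillators that least resemble their neighbours.**

## 1 Introduction

Structural tests decide whether a set of sensors determines the state of a network, or a chosen part of it [2, 3]. They do not give the accuracy of reconstruction under noise, which for nonlinear networks has mostly been studied numerically [4–6].

Montanari and Aguirre [1] used the error of a particle filter (PF) for this purpose. On Kuramoto chains they observed that the error depends on both the distance to the sensors and the natural frequencies. They reported a roughly exponential decrease with the number of sensors, and conjectured that sensors with dynamical affinity to their neighbourhood convey better observability.

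More is known for linear systems. In static estimation from relative measurements, the error is an effective resistance, with linear, logarithmic or bounded growth according to dimension [7, 8]. There are also results on Kalman filter limits [9], on networks with a single noisy input [10], and on hidden nodes in linear mean-field networks [11]. Sensor selection for general Kalman filters has no efficient constant-factor approximation unless P = NP [12].

For nonlinear systems, the standard benchmark is the posterior Cramér–Rao bound [13, 14], which belongs to a larger family of covariance inequalities [15, 16]. The difficulty in a network is that a nonlinear sensor trajectory carries information that linearisation misses. For example, its fluctuations depend on the slowly varying state of the surrounding nodes. We know of no earlier bound that controls this information with the correct dependence on distance.

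### 1.1 Paper contributions

Theorem 1 bounds the full error covariance of the optimal nonlinear filter on any graph. Its lower bound says that a sensor is no more informative than an extra restoring force whose stiffness decays as the inverse square of distance. From it we obtain:

- Matching bounds on chains, a mean-square error of order $N/k$ for the best $k$ sensors among $N$ nodes, and a constant-factor placement algorithm.
- Matching bounds on vertex-transitive graphs, in terms of volume growth.
- The same laws for locked Kuramoto networks, with a counterexample to the affinity conjecture and a corrected criterion.

The proof uses Bismut's adapted perturbations [17], a weighted energy identity of Agmon type [18], and the Helffer–Sjöstrand operator [19, 20]. The new step is to construct a perturbation that is invisible at the sensors and whose cost is controlled along every trajectory (Lemma 2).

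Section 2 gives background, Section 3 describes the networks, and Section 4 presents the results. Section 5 concludes. Two longer proofs are in the appendices.

## 2 Background

### 2.1 Optimal filtering

Consider a connected graph with $N$ nodes and maximum degree $\Delta$. Let $\mathcal S$ be a nonempty set of sensors and $\mathcal U$ the set of hidden nodes. Write $d_i$ for the distance from $i$ to $\mathcal S$. Vectors on $\mathcal U$ are extended by zero to $\mathcal S$.

The *full record* $\mathcal Y_t$ consists of the initial state $x(0)$ and the exact sensor trajectories on $[0,t]$. The optimal error covariance is

$$P(t)=\mathbb E\,\mathrm{Cov}\big(x_{\mathcal U}(t)\mid\mathcal Y_t\big).$$

The filter in [1] receives a *sampled record*: the initial state and sensor samples with independent noise of variance $\sigma_v^2$. We assume that one sample is taken at time $t$.

Any estimate computed from the full record and independent randomness has error matrix at least $P(t)$. Our lower bounds therefore apply to every PF, whatever its number of particles, tuning or sampling rate. For the same reason, adding sensors cannot increase the optimal error.

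### 2.2 Effective resistance

Orient each edge $e=(i,j)$ and put $\nabla_e y=y_i-y_j$. For weights $c_e$, define the Laplacian by $y^\top L^cy=\sum_e c_e(\nabla_ey)^2$. We write $L$ when all weights are one, and $L^c_{\mathcal U}$ for the submatrix on $\mathcal U$. The effective resistance from $j$ to $\mathcal S$ is

$$R_j^c=\big[(L^c_{\mathcal U})^{-1}\big]_{jj}.$$

We use two classical inequalities.

- **Brascamp–Lieb [21].** If $x$ has density proportional to $e^{-\Psi/\varepsilon}$ and $\nabla^2\Psi\succeq A\succ0$, then $\mathrm{Var}(f^\top x)\le\varepsilon f^\top A^{-1}f$.
- **Hardy [22].** If $y_0=0$, then $\sum_{i=1}^n y_i^2/i^2\le4\sum_{i=1}^n(y_i-y_{i-1})^2$.

## 3 Optimal Filtering of Dynamical Networks

### 3.1 Network with monotone couplings

Let

$$dx=-\nabla\Psi(x)\,dt+\sqrt{2\varepsilon}\,dW,\qquad \Psi(x)=\sum_eV_e(\nabla_ex)-\omega^\top x. \tag{1}$$

Here $W$ is a standard Brownian motion, and a rotating frame makes $\sum_i\omega_i=0$. The potentials are $C^2$ and satisfy

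$$0<a_e\le V_e''\le b_e. \tag{2}$$

They need not be even or equal to one another. Put $a=\min a_e$ and $b=\max b_e$. The Hessian $H(x)=\nabla^2\Psi(x)$ is the Laplacian with weights $V_e''(\nabla_ex)$.

The projection $\xi$ of $x$ onto $\mathbf 1^\perp$ is a reversible diffusion with invariant law $\mu\propto e^{-\Psi/\varepsilon}$. An *equilibrium start* means $x(0)\sim\mu$. On a tree, the differences $\nabla_ex$ are independent under $\mu$.

### 3.2 Network of Kuramoto oscillators

With phases on the real line, as in [1], consider

$$dx_i=\Big(\omega_i+\rho\sum_{j\sim i}\sin(x_j-x_i)\Big)dt+\sqrt{2\varepsilon}\,dW_i. \tag{3}$$

Assume a locked state $x^*$ whose differences $\theta_e=\nabla_ex^*$ satisfy $w_e:=\rho\cos\theta_e>0$. Define

$$w=\min_e w_e,\qquad \delta=\frac{w}{4\rho},\qquad \Lambda=\frac{w^3}{\rho^2\varepsilon}.$$

Measured from $x^*$, system (3) has the form (1) with $\omega=0$ and $V_e'(z)=\rho[\sin(\theta_e+z)-\sin\theta_e]$. We start it in equilibrium within the locked well. That is, its initial density on $\mathbf 1^\perp$ is proportional to $e^{-\Psi/\varepsilon}$ on $\Omega=\{\max_e|\nabla_ex|\le\delta\}$ and is zero elsewhere. The subsequent motion is unconstrained.

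The *reference network* has the same potentials on $[-\delta,\delta]$, with $V_e''$ continued as a constant on each side. It satisfies (2) with $a_e=\frac34w_e$ and $b_e=\frac54w_e$, and also $V_e''\le\rho$.

## 4 Analytical Results

### 4.1 The filtering error as a validation benchmark

**Theorem 1.** *Assume (1) and (2). Let $\ell\ge0$ be a function on the nodes that vanishes exactly on $\mathcal S$ and satisfies*

$$\sum_{e\ni i}b_e(\nabla_e\ell)^2\le1\quad\text{at every node }i. \tag{4}$$

*Put $Q=\mathrm{diag}(\ell_i^{-2})_{i\in\mathcal U}$.*

*(a) For an equilibrium start and every $t>0$,*

$$\varepsilon\Big(L^b_{\mathcal U}+\tfrac12Q+\tfrac1{2t}I\Big)^{-1}\preceq P(t)\preceq\varepsilon\,(L^a_{\mathcal U})^{-1}. \tag{5}$$

*The upper bound is achieved by interpolating the current sensor values. With the sampled record, that estimator has error at most $\varepsilon R_j^a+\sigma_v^2$ at node $j$.*

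*(b) For every square-integrable initial state,*

$$\operatorname{tr}P(t)\ge\tfrac49\,\varepsilon\operatorname{tr}\Big(L^b_{\mathcal U}+Q+\tfrac1{2t}I\Big)^{-1}.$$

The choice $\ell_i=d_i/\sqrt{\Delta b}$ always satisfies (4). The proof needs two lemmas. Below, "adapted" refers to the filtration $\mathcal F_s$ of the whole network.

**Lemma 1.** *Let $h$ be adapted and absolutely continuous, with bounded derivative, $h(0)=0$, and $h=0$ on $\mathcal S$. Put $u=\dot h+H(x)h$. For every $f\in\mathbb R^{\mathcal U}$,*

$$f^\top P(t)f\;\cdot\;\mathbb E\int_0^t|u|^2ds\;\ge\;2\varepsilon\big(f^\top\mathbb Eh(t)\big)^2. \tag{6}$$

*Proof.* The process $x^\alpha=x+\alpha h$ solves (1) with the additional drift $\alpha u^\alpha$, where

$$u^\alpha=\dot h+\frac{\nabla\Psi(x+\alpha h)-\nabla\Psi(x)}{\alpha}.$$

The processes $u^\alpha$ are adapted and uniformly bounded, and tend to $u$ as $\alpha\to0$. Let $Z^\alpha$ be the stochastic exponential of $-\alpha(2\varepsilon)^{-1/2}\int u^\alpha\cdot dW$ at time $t$. By Girsanov's theorem and uniqueness in law, $x^\alpha$ has the original law of $x$ under the measure with density $Z^\alpha$.

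The paths $x^\alpha$ and $x$ produce exactly the same record. For $G=f^\top x(t)-\mathbb E[f^\top x(t)\mid\mathcal Y_t]$, it follows that

$$\mathbb E\big[Z^\alpha(G+\alpha f^\top h(t))\big]=\mathbb EG.$$

By Itô's isometry, $(Z^\alpha-1)/\alpha\to-(2\varepsilon)^{-1/2}\int u\cdot dW$ in $L^2$. Hence

$$\mathbb E\Big[G\int_0^t u\cdot dW\Big]=\sqrt{2\varepsilon}\,f^\top\mathbb Eh(t).$$

Cauchy–Schwarz gives (6). ∎

We now let the perturbation follow the actual tangent dynamics, with damping that increases near the sensors. Put $K=H_{\mathcal U}(x)+Q$. For a bounded adapted input $v$ on $\mathcal U$, solve

$$\dot h=-Kh+v,\qquad h(0)=0. \tag{7}$$

**Lemma 2.** *Along every trajectory, $u=\dot h+Hh\in\mathbb R^N$ satisfies*

$$\int_0^t|u|^2ds\le\int_0^t|v|^2ds-h(t)^\top Qh(t).$$

*Proof.* Write $c_e=V_e''(\nabla_ex)\in[0,b_e]$ and $p=Qh$, so that $h_i=\ell_i^2p_i$ at every node. On $\mathcal U$ we have $v=u+p$. Therefore

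$$|v|^2=|u_{\mathcal U}|^2+\frac{d}{ds}(h^\top Qh)+2p^\top Hh+|p|^2. \tag{8}$$

For $e=(i,j)$,

$$(\nabla_eh)(\nabla_ep)=(\ell_ip_i-\ell_jp_j)^2-(\nabla_e\ell)^2p_ip_j.$$

Multiply by $2c_e$ and sum over edges. By $2p_ip_j\le p_i^2+p_j^2$ and (4), the last terms contribute at least $-|p|^2$. Keeping only the squares on edges that meet a sensor gives

$$2p^\top Hh+|p|^2\ge2\sum_{m\in\mathcal S}\sum_{i\sim m}c_{mi}\ell_i^2p_i^2.$$

At a sensor $m$, we have $u_m=-\sum_{i\sim m}c_{mi}\ell_i^2p_i$, and (4) gives $\sum_{i\sim m}c_{mi}\ell_i^2\le1$. By Cauchy–Schwarz,

$$u_m^2\le\sum_{i\sim m}c_{mi}\ell_i^2p_i^2.$$

Thus $2p^\top Hh+|p|^2\ge|u_{\mathcal S}|^2$. Substitute this in (8) and integrate. ∎

*Proof of Theorem 1.* Let $\Phi(t,s)$ be the propagator of $\dot h=-Kh$, which is a contraction. Put $B=L^b_{\mathcal U}+Q$, so that $0\preceq K\preceq B$.

**Lower bound in (a).** For $g\in\mathbb R^{\mathcal U}$, define

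$$v^g(s)=\mathbb E[\Phi(t,s)^\top g\mid\mathcal F_s],\qquad f^\top Mg=\mathbb E\int_0^tv^f\cdot v^g\,ds.$$

Taking $v=v^g$ in (7) gives $h(t)=\int_0^t\Phi(t,s)v^g(s)\,ds$. Consequently

$$\mathbb Eh(t)=Mg,\qquad \mathbb E\int_0^t|v|^2ds=g^\top Mg. \tag{9}$$

Let $\mathcal L$ be the generator of $\xi$. The matrix $K$ is a bounded symmetric function of $\xi$. So $\mathcal A=-\mathcal L+K$ is self-adjoint and nonnegative on $L^2(\mu;\mathbb R^{\mathcal U})$.

Regard $g$ as a constant function. The Feynman–Kac formula gives $v^g(s)=(e^{-(t-s)\mathcal A}g)(\xi(s))$. Stationarity, the spectral theorem and $(1-e^{-z})/z\ge1/(1+z)$ then give

$$g^\top Mg=\int_0^t\|e^{-r\mathcal A}g\|^2dr\ge\big\langle g,(2\mathcal A+t^{-1})^{-1}g\big\rangle.$$

Since $\mathcal L$ annihilates constants, for every constant vector $y$ the last expression is at least

$$2g^\top y-\langle y,(2\mathcal A+t^{-1})y\rangle\ge2g^\top y-y^\top(2B+t^{-1}I)y.$$

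Maximising over $y$ proves $M\succeq(2B+t^{-1}I)^{-1}$.

Now fix any $y$ and take $g=M^{-1}y$. Lemma 2, (9) and Jensen's inequality yield

$$\mathbb E\int_0^t|u|^2ds\le y^\top M^{-1}y-y^\top Qy\le y^\top\big(2L^b_{\mathcal U}+Q+t^{-1}I\big)y.$$

Lemma 1 therefore gives, for $y\neq0$,

$$f^\top P(t)f\ge\frac{\varepsilon\,(f^\top y)^2}{y^\top\big(L^b_{\mathcal U}+\frac12Q+\frac1{2t}I\big)y}. \tag{10}$$

The maximum over $y$ is the lower bound in (5).

**Upper bound in (a).** Let $C=-(L^a_{\mathcal U})^{-1}L^a_{\mathcal{US}}$. This is harmonic interpolation, so its rows are probability vectors. For $y=(L^a_{\mathcal U})^{-1}f$,

$$f^\top(x_{\mathcal U}-Cx_{\mathcal S})=(L^ay)^\top\xi.$$

Brascamp–Lieb on $\mathbf 1^\perp$ bounds the variance of this quantity by $\varepsilon y^\top L^ay=\varepsilon f^\top(L^a_{\mathcal U})^{-1}f$. Use the estimator $Cx_{\mathcal S}$ plus the constant that removes its bias. Measurement noise adds $\sigma_v^2\sum_mC_{jm}^2\le\sigma_v^2$ at node $j$.

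**Part (b).** Let $f$ be a unit eigenvector of $B$ with eigenvalue $\lambda$, and put $\tau=(2\lambda+t^{-1})^{-1}$. The vector $z(r)=\Phi(r,s)f-f$ obeys

$$\tfrac12\tfrac{d}{dr}|z|^2=-z^\top K(z+f)\le\tfrac14f^\top Kf\le\lambda/4.$$

Thus $f^\top\Phi(t,s)f\ge1-\sqrt{\lambda(t-s)/2}$. Take $v=f$ on $[t-\tau,t]$ and zero earlier. Since $\lambda\tau\le\frac12$, we obtain $f^\top h(t)\ge\frac23\tau$. Lemmas 1 and 2 give $f^\top Pf\ge\frac89\varepsilon\tau$. Sum over an orthonormal eigenbasis. ∎

We assume an equilibrium start in Sections 4.2 and 4.3.

### 4.2 Chain graphs

A *gap* is a maximal run of hidden nodes, together with the edges that meet it. For weights $c$, let $c^+$ replace each weight in a gap by the largest weight in that gap.

**Corollary 1.** *On a chain, suppose $t\ge2d_i^2/b^+$ at every hidden node $i$, with $b^+$ evaluated on its gap. Then*

$$\frac\varepsilon6\,(L^{b^+}_{\mathcal U})^{-1}\preceq P(t)\preceq\varepsilon\,(L^a_{\mathcal U})^{-1}. \tag{11}$$

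*Proof.* Take $\ell_i=d_i/\sqrt{2b^+}$ in each gap. Each edge contributes at most $\frac12$ to (4). Moreover,

$$\tfrac12Q_{ii}+\tfrac1{2t}\le\frac{5b^+}{4d_i^2}.$$

Apply Hardy's inequality from the sensor in an end gap, and from each sensor to the midpoint in an interior gap. This gives $\frac12Q+\frac1{2t}I\preceq5L^{b^+}_{\mathcal U}$. Insert this in (5). ∎

The unit-weight resistance on a chain lies between $d_j/2$ and $d_j$. Using the common bounds $a,b$, for $t\ge2N^2/b$ we get

$$\frac{\varepsilon d_j}{12b}\le P_{jj}(t)\le\frac{\varepsilon d_j}{a}.$$

**Number of sensors.** With $k\le N/2$ sensors, at most $2k$ nodes lie at each positive distance. Hence $\sum_jd_j\ge(N-k)^2/(4k)\ge N^2/(16k)$. Even spacing gives $d_j\le N/k$. Therefore

$$\frac{\varepsilon}{192b}\,\frac Nk\le\min_{|\mathcal S|=k}\frac{\operatorname{tr}P(t)}N\le\frac\varepsilon a\,\frac Nk.$$

The optimal error thus decreases as a power of $k$, and not exponentially.

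**Placement.** The cost $\sum_jR_j^a$ is a sum over gaps, and each term depends only on the sensors bounding its gap. Dynamic programming over the last sensor position and the number used minimises it in $O(N^3)$ operations. By (11), the resulting $k$ sensors are within a factor $6b/a$ of the best placement for the optimal nonlinear filter.

**Comparison with the posterior Cramér–Rao bound.** The classical bound [13, 14] uses deterministic shifts of the path. For our record, it is (6) optimised over deterministic $h$.

Place sensors at the two ends of the chain, and suppose $\gamma^2=\min_e\mathrm{Var}_\mu(V_e'')>0$. Write $\bar H=\mathbb EH$. Independence of the edges gives $\mathbb E|(H-\bar H)h|^2\ge2\gamma^2h^\top Lh$. Also, $2\int\dot h^\top\bar Hh\,ds=h(t)^\top\bar Hh(t)\ge0$. Thus

$$\mathbb E\int_0^t|u|^2ds\ge\int_0^t\big(|\dot h|^2+2\gamma^2h^\top L_{\mathcal U}h\big)ds\ge\sqrt2\,\gamma\,h(t)^\top L_{\mathcal U}^{1/2}h(t).$$

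With $n=N-1$, the eigenvalues of $L_{\mathcal U}$ are $4\sin^2(\pi m/2n)\ge(2m/n)^2$ for $1\le m<n$. The squared entries of its unit eigenvectors are at most $2/n$. The classical lower bound is therefore no larger than

$$\frac{\sqrt2\,\varepsilon}{\gamma}\big[L_{\mathcal U}^{-1/2}\big]_{jj}\le\frac{\sqrt2\,\varepsilon}{\gamma}(1+\ln N).$$

Corollary 1 shows that the true error at the centre is linear in $N$.

### 4.3 Vertex-transitive graphs

Fix a hidden node $j$. Let $\mathcal B_r$ be the set of nodes at distance less than $r$ from $j$, and put

$$\nu_r=|\mathcal B_r|,\qquad n=\lceil d_j/2\rceil,\qquad \Sigma_j=\sum_{r=1}^n\frac r{\nu_r}.$$

**Corollary 2.** *Let $t\ge d_j^2/(\Delta b)$. On every graph, $P_{jj}(t)\ge\varepsilon\Sigma_j/(7\Delta b)$. On every vertex-transitive graph and for every sensor set,*

$$\frac{\varepsilon}{7\Delta b}\,\Sigma_j\le P_{jj}(t)\le\frac{168\,\varepsilon}{a}\,\Sigma_j.$$

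*Proof.* In (10), take $\ell_i=d_i/\sqrt{\Delta b}$, let $f$ be the coordinate vector at $j$, and set

$$y=\sum_{r=1}^n\frac r{\nu_r}\mathbf 1_{\mathcal B_r}.$$

Then $y_j=\Sigma_j$, and $d_i\ge n$ on the support of $y$. Expanding the square gives

$$|y|^2\le2\sum_{r=1}^n\frac r{\nu_r}\sum_{r'\le r}r'\le2n^2\Sigma_j.$$

At most $\Delta(\nu_r-\nu_{r-1})$ edges leave $\mathcal B_r$, where $\nu_0=0$ and $\nu_1=1$. Summation by parts gives

$$\frac{y^\top Ly}{\Delta}\le1+\sum_{r=2}^nr^2\Big(\frac1{\nu_{r-1}}-\frac1{\nu_r}\Big)\le5+\sum_{r=2}^{n-1}\frac{2r+1}{\nu_r}\le5\Sigma_j.$$

The denominator in (10) is therefore at most $(5+1+1)\Delta b\,\Sigma_j$. The upper bound follows from (5) and the resistance estimate in Appendix A. ∎

On periodic cubic lattices, the error is consequently of order $\varepsilon d_j$ in one dimension, $\varepsilon\log(1+d_j)$ in two, and $\varepsilon$ in higher dimensions. These are the rates of static linear estimation [7]. Neither nonlinearity nor an arbitrarily long record improves them.

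### 4.4 Network of Kuramoto oscillators

Let $P$ refer to the Kuramoto network (3), and $\tilde P$ to its reference network with an equilibrium start. Set $n_*=1$ if the graph is a tree or all $\theta_e=0$, and $n_*=N$ otherwise.

**Theorem 2.** *Let $c=10^{-5}$. Suppose that*

$$\Lambda\ge n_*/c,\qquad \rho t\ge1,\qquad \max\{N,\ \rho t,\ \rho/w\}\le e^{c\Lambda}. \tag{12}$$

*Then, for every sensor set and hidden node $j$,*

$$0.99\,\tilde P_{jj}(t)\le P_{jj}(t)\le1.01\,\tilde P_{jj}(t).$$

*The same holds for the optimal errors based on the sampled record.*

The proof is in Appendix B, where the constants are not optimised. The nodewise bounds of Sections 4.2 and 4.3 thus carry over to sine coupling. On chains, both the size and the observation time may be exponentially large in $1/\varepsilon$.

Label the chain edge $(i,i+1)$ by $i$. Summing the locking equations gives the familiar relation [25]

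$$\rho\sin\theta_i=F_i:=\sum_{l\le i}\omega_l,\qquad\text{so that}\qquad w_i=\sqrt{\rho^2-F_i^2}.$$

These weights also govern the linear response of locked networks [26]. Under (12), with $t\ge2N^2/w$, Corollary 1 and Theorem 2 give

$$\frac\varepsilon8\,R_j^{w^+}\le P_{jj}(t)\le\frac{3\varepsilon}2\,R_j^{w}. \tag{13}$$

The frequencies enter (13) only through the cumulative mismatches $|F_i|$. This allows us to test the conjecture of [1].

**Corollary 3.** *For all integers $k,n\ge2$, there is a locked Kuramoto chain with two sets $\mathcal S_1,\mathcal S_2$ of $k$ sensors such that:*

1. *The sets are mirror images, so the topology does not distinguish them.*
2. *Each sensor in $\mathcal S_1$ has the mean frequency, as does every node within distance $n-1$ of it.*
3. *Each sensor in $\mathcal S_2$ differs in frequency from each of its neighbours by more than $2\rho$.*
4. *Whenever (12) holds and $t\ge2N^2/w$,*

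$$\operatorname{tr}P_{\mathcal S_1}(t)\ge\frac{k}{150}\operatorname{tr}P_{\mathcal S_2}(t).$$

*For any fixed $t\ge2N^2/w$, condition (12) holds for all sufficiently small $\varepsilon$.*

*Proof.* Put $m=kn$, $N=2m$ and $F=\rho\sqrt{1-k^{-2}}$. Let $F_i=(-1)^iF$ for $m<i<N$, and $F_i=0$ for the other indices $0\le i\le N$. Define $\omega_i=F_i-F_{i-1}$. Edges $1,\dots,m$ have weight $\rho$, and the others have weight $w=\rho/k$. Choose

$$\mathcal S_1=\{1,1+n,\dots,m+1-n\},\qquad \mathcal S_2=\{m+n,m+2n,\dots,2m\}.$$

These sets are mirror images. The first $m$ frequencies vanish, and consecutive frequencies in the right half differ by at least $3F>2\rho$. This proves items 1–3.

Enlarge $\mathcal S_1$ to $\{1,\dots,m+1\}$, which can only lower the error. By (13),

$$\operatorname{tr}P_{\mathcal S_1}\ge\frac{\varepsilon}{8w}\sum_{r=1}^{m-1}r\ge\frac{\varepsilon m^2}{32w}.$$

For $\mathcal S_2$, each node in the left half has resistance at most $m/\rho+n/w=2n/w$. Each node in the right half has resistance at most $n/w$. Hence

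$$\operatorname{tr}P_{\mathcal S_2}\le\frac{3\varepsilon}2\cdot\frac{3mn}w=\frac{9\varepsilon m^2}{2kw}.$$

The ratio is at least $k/144$. ∎

The proof shows more: the $k$ mismatched sensors outperform the *entire* homogeneous half of the network by the same factor. With the sampled record, the upper bound increases by at most $1.01N\sigma_v^2$. The ratio therefore remains of order at least $k$ when $\sigma_v^2\le\varepsilon n/w$.

**A corrected criterion.** On any graph, let $\mathcal C$ be a set containing no sensor, and let $\partial\mathcal C$ be its boundary edges. Put $\beta=\sum_{e\in\partial\mathcal C}b_e$ for the reference network. Declare every other node a sensor, and use $\ell=\beta^{-1/2}\mathbf 1_{\mathcal C}$ and $y=\mathbf 1_{\mathcal C}$ in (10). For $t\ge1/\beta$, the denominator is at most $2|\mathcal C|\beta$. Under (12), we conclude that

$$P_{jj}(t)\ge\frac{\varepsilon}{3|\mathcal C|\sum_{e\in\partial\mathcal C}w_e},\qquad j\in\mathcal C. \tag{14}$$

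Now let some edges of a fixed chain approach saturation, $|F_i|\to\rho$, while the others stay away from it. Keep $\varepsilon$ and $t$ in the range of (13). By (13) and (14), the ratio $P_{jj}/\varepsilon$ stays bounded *if and only if* $j$ is joined to a sensor without crossing a saturating edge. Each cluster cut off by such edges needs its own sensor, whatever the natural frequency of that sensor.

## 5 Conclusion

We have determined, up to size-independent constants, the optimal error underlying the PF observability measure on nonlinear chains and on vertex-transitive networks of bounded degree. The general lower bound holds on every graph and for every estimator, so it can serve as a benchmark for a PF implementation. For locked Kuramoto chains, resemblance between a sensor and its neighbours can rank placements wrongly by an arbitrarily large factor. Cumulative mismatch gives a valid criterion.

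Our results concern the mean-square error when process noise drives the true system. This is the model assumed by the filter in [1], although the data there were generated without process noise. We do not bound the extra error caused by finitely many particles. Unlocked or strongly noisy Kuramoto networks remain open, as do chaotic nodes such as Rössler systems, because their tangent dynamics lack the positivity used in Lemma 2.

## Appendix A: Resistance in vertex-transitive graphs

We show that the unit-weight resistance between $j$ and a nearest sensor $s$ is at most $168\Sigma_j$. By monotonicity of resistance, this gives $R_j^a\le168\Sigma_j/a$. The argument uses the spectral embedding method of Lyons and Oveis Gharan [23]. Related resistance bounds appear in [24].

Let $\Pi$ be the spectral projection of $L$ onto $[0,\lambda]$, and let $\mathbf e_i$ be the coordinate vectors. By transitivity, all diagonal entries of $\Pi$ have a common value $q(\lambda)$. The sum $\sum_{i'\sim i}|\Pi(\mathbf e_i-\mathbf e_{i'})|^2$ is also independent of $i$, so it equals

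$$2\operatorname{tr}(L\Pi)/N\le2\lambda q(\lambda).$$

If $i\in\mathcal B_r$, the triangle inequality along a shortest path gives $\Pi_{ij}\ge q(\lambda)(1-\lambda r^2)$. Take $\lambda=\lambda_r:=1/(2r^2)$. Then $q=\sum_i\Pi_{ij}^2\ge\nu_rq^2/4$, and so

$$q(\lambda_r)\le4/\nu_r.$$

The resistance is $z^\top L^\dagger z$, where $z=\mathbf e_j-\mathbf e_s$ and $L^\dagger$ is the pseudoinverse. Split the spectrum at $\lambda_n$, and let $\Pi$ now correspond to $\lambda_n$.

For the low part, the same averaging shows that each edge has squared length at most $2q(\lambda_n)$ under the map $i\mapsto(L^\dagger)^{1/2}\Pi\mathbf e_i$. Since $d_j\le2n$ and $\Sigma_j\ge n^2/(2\nu_n)$,

$$z^\top L^\dagger\Pi z\le2d_j^2q(\lambda_n)\le32n^2/\nu_n\le64\Sigma_j.$$

For $\lambda>\lambda_n$, we have $\lambda^{-1}\le2+\sum_{r<n}(4r+2)\mathbf 1_{\{\lambda\le\lambda_r\}}$. As $\Sigma_j\ge1$,

$$z^\top L^\dagger(I-\Pi)z\le4\big[L^\dagger(I-\Pi)\big]_{jj}\le4(2+24\Sigma_j)\le104\Sigma_j.$$

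Adding the two parts proves the claim. ∎

## Appendix B: Proof of Theorem 2

Let $\tilde x$ be the reference network, and put $\eta_e=\nabla_e\tilde x$. Here $a=\frac34w$, so $a\delta^2/\varepsilon=3\Lambda/64$.

**Equilibrium estimates.** Brascamp–Lieb applies to every exponential tilt of $\mu$ by $\eta_e$, and bounds the variance of $\eta_e$ by $\varepsilon/a$. Integrating this bound on the second derivative of the log moment generating function gives

$$\Pr(|\eta_e-\mathbb E\eta_e|\ge z)\le2e^{-az^2/(2\varepsilon)}. \tag{15}$$

Since $V_e'(0)=0$, integration by parts gives

$$a\sum_e\mathbb E\eta_e^2\le\sum_e\mathbb E[\eta_eV_e'(\eta_e)]=(N-1)\varepsilon.$$

On a tree, independence gives $a\,\mathbb E\eta_e^2\le\varepsilon$ for each edge separately. If all $\theta_e=0$, symmetry gives $\mathbb E\eta_e=0$. In every case,

$$|\mathbb E\eta_e|\le\sqrt{n_*\varepsilon/a}\le\delta/4.$$

**Exit probability.** Divide $[0,t]$ into steps of length $1/(8\Delta\rho)$. Inside $\Omega$, the drift of $\eta_e$ has magnitude at most $2\Delta\rho\delta$, so it contributes at most $\delta/4$ per step. Leaving $\Omega$ therefore requires one of two events, for some edge and step:

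- At the start of the step, $|\eta_e|\ge\delta/2$. By (15), this has probability at most $2e^{-a\delta^2/(32\varepsilon)}$.
- The Brownian part of $\eta_e$ moves by at least $\delta/4$ during the step. This has probability at most $2e^{-\Delta\rho\delta^2/(16\varepsilon)}$.

A union bound shows that $\tilde x$ stays in $\Omega$ throughout $[0,t]$, except with probability at most

$$p=36N^3\rho t\,e^{-\Lambda/700}.$$

**Coupling.** Set $x(0)=\tilde x(0)$ when $\tilde x(0)\in\Omega$. Otherwise, draw $x(0)$ independently from its prescribed law. Use the same process and measurement noises in both networks. The two trajectories, and their records $Y,\tilde Y$, then agree except with probability at most $p$.

Both records contain the initial state, so it suffices to estimate $X=x_j(t)-x_j(0)$ and its counterpart $\tilde X$. For the Kuramoto network, $|V_e'|\le2\rho$. For the reference network, (15) gives

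$$\|V_e'(\eta_e)\|_4\le\rho\big(\delta/4+2\sqrt{\varepsilon/a}\big)\le2\rho.$$

Hence both $\|X\|_4$ and $\|\tilde X\|_4$ are at most $2\Delta\rho t+2\sqrt{\varepsilon t}\le J:=4N\rho t$.

**Comparison of optimal errors.** Let $g(Y)=\mathbb E[X\mid Y]$, and let $\pi$ clip a number to $[-A,A]$. This map is a contraction and satisfies $|z-\pi z|\le z^2/(4A)$. Using $\pi g(\tilde Y)$ as an estimator of $\tilde X$ gives

$$\sqrt{\tilde P_{jj}}\le\|\tilde X-\pi\tilde X\|_2+\|\pi\tilde X-\pi g(\tilde Y)\|_2\le\frac{J^2}{4A}+2A\sqrt p+\sqrt{P_{jj}}.$$

Optimise over $A$, and exchange the roles of the networks, to obtain

$$\Big|\sqrt{P_{jj}}-\sqrt{\tilde P_{jj}}\Big|\le\sqrt2\,Jp^{1/4}.$$

Finally, apply (10) to the reference network with $b_e=\rho$, $\ell_i=d_i/\sqrt{\Delta\rho}$ and $y=f=\mathbf e_j$. This gives

$$\tilde P_{jj}\ge\frac{\varepsilon}{2\Delta\rho}\ge\frac{(w/\rho)^3}{2N\Lambda},$$

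which also bounds the error for the sampled record. By (12),

$$\Big|\sqrt{P_{jj}/\tilde P_{jj}}-1\Big|\le20\sqrt\Lambda\,e^{(5c-1/2800)\Lambda}<10^{-3}\qquad\text{for }\Lambda\ge10^5.$$

This proves the theorem for both records. ∎
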